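# Logarithmic Decay of the Quantum Return Probability for Substitution Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay of the time-averaged return probability for the period doubling and Thue–Morse Hamiltonians at every coupling. Its average over the initial site is of order $(\log T)^{-\log_2(16/3)}$, and its largest value is of order $1/\log T$. For almost every potential in the hull it equals $\exp[-(\log T)^{\vartheta+o(1)}]$, with $\vartheta=\log(4/3)/\log(8/3)$. Thus the correlation dimension vanishes almost surely. For a topologically generic potential we show that it does not exist.

PACS numbers: 03.65.-w, 02.30.Tb, 71.23.Ft

---

A wave packet in an aperiodic chain may spread quickly and yet leave a part of itself behind for a very long time. We study this effect for the operators
$$(H_\omega\psi)(q)=\psi(q+1)+\psi(q-1)+\lambda V_q\psi(q),\qquad\lambda>0,\tag{1}$$
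on $\ell^2(\mathbb Z)$, where $V$ is read from a substitution sequence $\omega$. It is measured by the return probability
$$C_\omega(T)=\frac1T\int_0^T|\langle\delta_0,e^{-\mathrm itH_\omega}\delta_0\rangle|^2\,dt.\tag{2}$$
The upper and lower limits of $-\log C_\omega(T)/\log T$ are the correlation dimensions $D_2^\pm$ of the spectral measure of $\delta_0$ [2, 3].

De Oliveira and Pellegrino [1] studied (2) numerically and could fit a power law only for the Fibonacci potential. They suspected that the limit $D_2$ fails to exist for other substitutions, and replaced it by an effective exponent. This exponent came out positive, decreasing in $\lambda$, and smaller for period doubling (PD) than for Thue–Morse (TM).

For the Fibonacci potential, a power-law upper bound on (2) follows from the work of Damanik, Killip and Lenz [4]. Damanik and Landrigan [5] obtained logarithmic upper bounds for almost all Sturmian frequencies. The results closest to ours are those of Liu, Qu and Yao, who found spectral energies with unbounded trace orbits for TM [6] and PD [7]. For one symmetric TM sequence they also proved that the spectral measure has local dimension zero at some of these energies, which excludes a power law for that sequence. On the other hand, Liu and Lv [8] recently showed that the TM spectrum has Hausdorff dimension one. These works give neither the rate of decay of (2) nor the value of $D_2$ for a typical $\omega$. We obtain both.

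The substitutions are
$$\sigma:\ a\to ab,\ b\to aa\quad\text{(PD)},\qquad\qquad\sigma:\ a\to ab,\ b\to ba\quad\text{(TM)}.$$
The hull $\Omega$ consists of the two-sided sequences whose finite words all occur in the words $\sigma^n(a)$. We put $V_q=0$ if $\omega_q=a$ and $V_q=1$ if $\omega_q=b$. The shift $S$ on $\Omega$ is minimal and has a unique invariant probability $\mathbb P$ [9]. Hence the spectrum $\Sigma$ does not depend on $\omega$, and $\mathbb E\,C_\omega(T)$ is the average over all initial sites of any one chain. Let $\mu_q$ be the spectral measure of $\delta_q$, and let $\mathcal N=\mathbb E\mu_0$ be the density of states.

**Theorem.** *For PD and TM, and every $\lambda>0$, the following hold as $T\to\infty$.*

*(a) The averaged return probability satisfies*
$$\mathbb E\,C_\omega(T)\asymp(\log T)^{-\gamma},\qquad\gamma=\log_2(16/3)\approx2.415.$$

*(b) With $I$ ranging over intervals of length $1/T$,*
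$$\sup_\omega C_\omega(T)\asymp\sup_{\omega,I}\mu_0(I)\asymp\frac1{\log T},\qquad\sup_I\mathcal N(I)\asymp\frac1{(\log T)^2}.$$

*(c) For $\mathbb P$-almost every $\omega$,*
$$C_\omega(T)=\exp\big[-(\log T)^{\vartheta+o(1)}\big],\qquad\vartheta=\frac{\log(4/3)}{\log(8/3)}\approx0.293.$$
*In particular $D_2^-=D_2^+=0$.*

*(d) There is $\kappa>0$ such that $C_\omega(T)=O(T^{-\kappa})$ for a dense set of $\omega$. For a residual set of $\omega$ one has $0=D_2^-<D_2^+$.*

Here and below, $c$, $K$ and the constants implied by $\lesssim$ and $\asymp$ are positive and depend only on $\lambda$ and $\sigma$. Part (b) gives the optimal modulus of continuity of $\mathcal N$, for which the general Craig–Simon bound [10] is $1/\log T$.

The proof rests on a hierarchy of clusters, in the spirit of the picture of Niu and Nori [11] for the Fibonacci chain. When the traces are large, solutions are built from nested triples with weights $\frac14,\frac12,\frac14$. Each new generation doubles the logarithm of the escape time and doubles the number of resonant energies. It also divides the density of clusters by $4$ and multiplies the inverse participation ratio by $\frac38$. The product $2\cdot\frac14\cdot\frac38$ is $2^{-\gamma}$.

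We first recall two standard tools. Let $\mathcal I_T$ be a partition of $\mathbb R$ into intervals of length $1/T$, and let $\mathcal J$ be any disjoint family of intervals of length at most $2/T$. Bounding the indicator of $[-T,T]$ below by a triangle and above by a Gaussian, and taking Fourier transforms, gives
$$\sum_{I\in\mathcal J}\mu_0(I)^2\lesssim C_\omega(T)\lesssim\sum_{I\in\mathcal I_T}\mu_0(I)^2.\tag{3}$$

A *solution* is any complex sequence with $H_\omega u=Eu$. We always take $E$ real with $|E|\le\lambda+2$. The eigenfunction expansion provides a measure $\varrho$ and solutions $u_\tau$, with energies $E(\tau)\in\Sigma$, such that
$$\|\chi_F(H_\omega)\phi\|^2=\int_{E(\tau)\in F}|\langle\phi,u_\tau\rangle|^2\,d\varrho(\tau)\tag{4}$$
for Borel sets $F$ and finitely supported $\phi$.

For a finite set $\beta\subset\mathbb Z$, write $\mu_\beta=\sum_{q\in\beta}\mu_q$ and let $\|u\|_\beta$ be the norm in $\ell^2(\beta)$. Suppose that every solution with energy in $F$ lies, on $\beta$, within $\frac12\|u\|_\beta$ of a fixed subspace $\mathcal V\subset\ell^2(\beta)$. Summing (4) over an orthonormal basis of $\mathcal V$ gives
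$$\mu_\beta(F)\le\tfrac43\dim\mathcal V.\tag{5}$$

Next we set up a decimation that covers both models; for earlier decimation schemes for PD see [12]. Each $\omega$ splits uniquely into words $\sigma^n(a)$ and $\sigma^n(b)$ whose sequence of letters lies in $\Omega$ [9]. The intervals $(p,p+2^n]$ that they occupy are the *$n$-blocks*. Their endpoints form a translate $\Lambda_n$ of $2^n\mathbb Z$, which depends continuously on $\omega$ and is uniformly distributed under $\mathbb P$. If $\beta_n$ is the $n$-block containing $0$, stationarity gives
$$\mathbb E\,g(\omega)=2^{-n}\,\mathbb E\sum_{q\in\beta_n}g(S^q\omega).\tag{6}$$

We give each $p\in\Lambda_n$ a *type* at level $n$. For PD it is the letter of the $n$-block ending at $p$. For TM it is $a$ if the two $n$-blocks meeting at $p$ have different letters, and $b$ otherwise. In both models the points of $\Lambda_n\setminus\Lambda_{n+1}$ have type $a$, and each point of $\Lambda_{n+1}$ has opposite types at levels $n$ and $n+1$. Let $A_n,B_n$ be the transfer matrices across $\sigma^n(a),\sigma^n(b)$, acting on $U(p)=(u(p+1),u(p))^{\mathsf T}$.

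For PD, put $\xi=1$, $w=u$, $x_0=E$ and $y_0=E-\lambda$.

For TM, put $\xi=\mathrm i$, $y_1=E(E-\lambda)-2$ and $x_1=(4+\lambda^2-y_1^2)^{1/2}$. Direct multiplication gives
$$A_1,B_1=\tfrac12(y_1+Q\pm\lambda X),\qquad Q=\begin{pmatrix}y_1+2&\lambda-2E\\2E-\lambda&-y_1-2\end{pmatrix},\quad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
with $Q^2=-x_1^2$ and $QX=-XQ$. Choose a unit row vector $\ell$ with $\ell Q=\mathrm ix_1\ell$, and put $w(p)=\ell U(p)$ for $p\in\Lambda_1$. By Cayley–Hamilton, $U(p+2)-U(p-2)=QU(p)$ at points of type $a$, and $U(p+2)+U(p-2)=y_1U(p)$ at points of type $b$.

In both models, at every level $n$ from the initial one on,
$$\begin{aligned}\bar\xi\,w(p+2^n)+\xi\,w(p-2^n)&=x_nw(p)&&\text{(type }a),\\w(p+2^n)+w(p-2^n)&=y_nw(p)&&\text{(type }b),\end{aligned}\tag{7}$$
where
$$(x_{n+1},y_{n+1})=f(x_n,y_n),\qquad f(x,y)=\big(xy-2\operatorname{Re}\xi,\ \xi^2(x^2-2)\big).\tag{8}$$
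For the induction step, multiply the equation at $p\in\Lambda_{n+1}$ by $x_n$ and insert the type $a$ equations at $p\pm2^n$.

The map (8) is a form of the usual trace maps [13, 14]. The traces of $A_n,B_n,A_nB_n$ are $x_n,y_n,x_{n+1}$ for PD, and $y_n,y_n,y_{n+1}$ for TM. We use the known fact that on $\Sigma$ two consecutive traces $\operatorname{tr}A_n$, $\operatorname{tr}A_{n+1}$ never both exceed $2$ in modulus, where $n\ge0$ for PD and $n\ge1$ for TM [7, 8, 13, 14]. For TM this makes $x_1$ real, since otherwise $|y_1|>2$ and $y_2>2$. In both models it gives
$$\min(|x_n|,|y_n|)\le2\qquad(E\in\Sigma,\ n\ge1).\tag{9}$$
From now on we consider only energies at which $x_1$ is real.

Suppose that $x_n\ne0$ for all $n<k$. By the type $a$ equations, the values of $w$ at the endpoints of a $k$-block determine $w$ inside it. They also determine $u$. Indeed, for TM,
$$2w(p+2)=(y_1+\mathrm ix_1)w(p)\pm\lambda\,\ell XU(p),\tag{10}$$
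and $\ell,\ell X$ are left eigenvectors of $Q$ with the distinct eigenvalues $\pm\mathrm ix_1$. So there are linear maps $L_a,L_b:\mathbb C^2\to\mathbb C^{2^k}$, depending on $E$ and $k$, that give $u$ on a $k$-block with letter $a$ or $b$ from the two endpoint values of $w$. For PD, $L_a=L_b$. We write $L=\max(\|L_a\|,\|L_b\|)$.

As in the work of Iochum and Testard [15], the traces control all transfer matrices. Put
$$h_N=\sum_{n=1}^N\log(3+|x_n|+|y_n|).$$

**Lemma 1.** *There is $K_0$ such that every transfer matrix over a distance at most $2^N$, $N\ge1$, has norm at most $e^{K_0h_N}$.*

*Proof.* By Cayley–Hamilton, each word in $A,B\in SL_2$ is a combination of $1,A,B,AB$ whose coefficients are polynomials in $\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB$. The transfer matrix from the left end of an $N$-block to a point of $\Lambda_1$ in it is $Y_1\cdots Y_N$, with $Y_n\in\{1,A_n,B_n\}$.

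Multiplying $Y_n$ by one of $1,A_{n+1},B_{n+1},A_{n+1}B_{n+1}$ gives one of finitely many words in $A_n,B_n$. By downward induction, $Y_n\cdots Y_N$ is a combination of $1,A_n,B_n,A_nB_n$ with coefficients at most $e^{K(h_N-h_{n-1})}$. Take $n=1$, and note that an interval of length $2^N$ meets at most two $N$-blocks. ∎

We now describe the clusters. Fix a large absolute constant $R$. Call a level $n\ge1$ *deep* if
$$z_n:=|x_{n+1}|\ge R\quad\text{and}\quad|x_{n+2}|\le2.$$
On $\Sigma$ the second condition follows from the first, by (9). Consecutive levels cannot both be deep. From (8),
$$|x_n^2-2|\le4/z_n\ \text{ if $n$ is deep},\qquad z_n^2\le z_{n+2}\le2z_n^2\ \text{ if $n$ and $n+2$ are deep}.\tag{11}$$
If some $x_n$ vanishes, all later $|x_{n'}|$ and $|y_{n'}|$ are at most $2$. So no $x_n$ vanishes before a deep level, and $L_a,L_b$ are defined there.

We say that $(k,j)$ is a *run* if $k,k+2,\dots,k+2j-2$ are all deep. The clusters of such a run will be carried by the set
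$$P_{k,j}=\Lambda_{k+2j}+\Big\{\sum_{i=0}^{j-1}d_i2^{k+2i}:\ d_i\in\{0,\pm1\}\Big\}.$$
This set decreases with $j$, has relative density $(3/4)^j$ in $\Lambda_k$, and lies within distance $2^{k+2j}/3$ of $\Lambda_{k+2j}$.

**Lemma 2.** *Let $(k,j)$ be a run at $E$, with $j\ge2$. Let $u$ be a solution, $\beta$ a $(k+2j)$-block, and let $\beta'$ range over the $k$-blocks in $\beta$. With absolute implied constants:*

*(i) $\max_{\beta'}\|u\|_{\beta'}^2\lesssim2^{-j}\|u\|_\beta^2$ and $\sum_{\beta'}\|u\|_{\beta'}^4\lesssim(3/8)^j\|u\|_\beta^4$.*

*(ii) If neither endpoint of $\beta'$ lies in $P_{k,j}$, then $\|u\|_{\beta'}\lesssim z_k^{-1}\|u\|_\beta$.*

*(iii) The set of energies at which $(k,j)$ is a run has $\mathcal N$-measure $\lesssim2^{-j}$.*

*Proof.* For a deep level $n$ put $\alpha_n=\xi\operatorname{sgn}(x_n)/\sqrt2$. Let $p\in\Lambda_{n+2}$. The type $a$ equations at levels $n+1$ and $n$, together with (11), give
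$$\big(w(p+i2^n)\big)_{i=-2}^{2}=w(p)\,(0,\bar\alpha_n,1,\alpha_n,0)+\text{error}.\tag{12}$$
The error at each point is $O(1/z_n)$ times the sum of $|w|$ over the two points of $\Lambda_{n+2}$ that enclose it.

Dropping the error defines an ideal interpolation from $\Lambda_{n+2}$ to $\Lambda_n$ on the closure of $\beta$. Its $\ell^r$ norm is at most $t_r$, where
$$t_2^2=2,\qquad t_4^4=3/2,\qquad t_\infty=1.$$
It differs from the true interpolation by $O(1/z_n)$ in each of these norms.

Let $W$ be the Euclidean norm of the two values of $w$ at the endpoints of $\beta$. Let $w^0$ be obtained from these values by $j$ ideal steps, so that $w^0$ is supported in $P_{k,j}$. Along the run $\sum1/z_n\le2/z_k$. Telescoping therefore gives, on the points of $\Lambda_k$ in the closure of $\beta$,
$$\|w\|_r\lesssim t_r^jW,\qquad\|w-w^0\|_r\lesssim z_k^{-1}t_r^jW.\tag{13}$$

Define $u^0$ on $\beta$ by applying $L_a,L_b$ to $w^0$. Take $p\in\Lambda_{k+2}$ in the interior of $\beta$. On the four $k$-blocks around $p$, the endpoint values of $w^0$ are $w^0(p)$ times
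$$(0,\bar\alpha_k),\quad(\bar\alpha_k,1),\quad(1,\alpha_k),\quad(\alpha_k,0).\tag{14}$$
Any two of these vectors have a determinant of modulus at least $1/2$. For TM each letter occurs twice among the four blocks, and for PD we have $L_a=L_b$. So the squared norm of $u^0$ on these four blocks is $\gtrsim L^2|w^0(p)|^2$.

Each ideal step doubles the squared $\ell^2$ norm, provided the endpoints of $\beta$ are given weight $1/2$. Hence $\sum_p|w^0(p)|^2=(2^{j-1}-1)W^2/2$, the sum being over the interior points of $\Lambda_{k+2}$. Together with (13), for large $R$, this gives
$$\|u\|_\beta\asymp L2^{j/2}W,\qquad\|u-u^0\|_\beta\lesssim z_k^{-1}\|u\|_\beta.\tag{15}$$
Statements (i) and (ii) follow from (13) and (15).

For (iii), note that $w^0$ is a combination of two profiles that depend only on the $j$ signs of the $x_n$. Applying arbitrary linear maps $L_a,L_b$ to one profile gives a space of dimension at most $4\cdot2^k$. So $u^0$ lies in a space of dimension at most $2^{k+j+3}$ that does not depend on $E$. By (15), (5) and (6), the measure in (iii) is $\lesssim2^{k+j}/2^{k+2j}$. ∎

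We also need every level, deep or not, to spread the solution by a definite amount. The idea of reproducing mass from scale to scale is taken from [4]. We replace the repetitions used there by an algebraic argument.

**Lemma 3.** *There is $\theta<1$ such that, for $E\in\Sigma$, every solution $u$, and every $n$-block $\beta'$ inside an $N$-block $\beta$, $1\le n\le N$,*
$$\|u\|_{\beta'}^2\lesssim\theta^{N-n}\|u\|_\beta^2.$$

*Proof.* Assign indeterminate matrices $A,B\in SL_2$ to the letters $a,b$. Given $\omega\in\Omega$, let $M_i$ be the product across $\omega_0\cdots\omega_{i-1}$, with $M_0=1$. These products lie in a module with four generators over the Noetherian ring $\mathbb R[\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB]$. So the submodule generated by $\{M_i:i\ge0,\ \omega_i=\omega_0\}$ is already generated by those with $i\le i_0$, for some $i_0$.

By recurrence there is $p>0$ with $\omega_{p+i}=\omega_i$ for $0\le i\le i_0$. The matrix $M_p^{-1}=(\operatorname{tr}M_p)M_0-M_p$ belongs to the submodule, say $M_p^{-1}=\sum c_iM_i$. Multiplying on the right by $M_p$ gives
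$$1=\sum_{i\le i_0,\ \omega_i=\omega_0}c_iM_{p+i}.\tag{16}$$
This identity holds on a neighbourhood of $\omega$. By compactness, finitely many such identities serve all of $\Omega$. The same argument works to the left of the origin.

Suppose now that $|x_{n'}|,|y_{n'}|\le R^2$. Apply (16) to the sequence of $n'$-blocks, where its coefficients are bounded. It expresses $u$ on any $n'$-block as a bounded combination of the restrictions of $u$ to nearby blocks with the same letter, all on a side of our choice. For a fixed large $d$, one of the two sides fits inside the enclosing $(n'+d)$-block. Hence each $n'$-block carries at most a fixed fraction $\theta_0<1$ of the squared norm on that larger block.

Choose $j_1$ so large that Lemma 2(i) gives a factor at most $1/2$ for runs of length $j_1$. Consider the levels $n,\dots,n+2j_1$. If two consecutive ones, $n'-2$ and $n'-1$, are not deep, then $|x_{n'}|,|y_{n'}|\le R^2$. Otherwise deep and non-deep levels alternate, and there is a run of length $j_1$. In both cases we gain a fixed factor within a bounded number of levels. Iteration proves the lemma. ∎

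We can now prove the **upper bounds in (a) and (b)**. For $E\in\Sigma$ and large $T$, let $N$ be the largest integer with $2^{N+1}e^{K_0h_N}\le T$. Let $\Sigma_N$ be the set of energies with a given value of $N$.

Suppose that $|I|\le1/T$ and $E_0\in I\cap\Sigma_N$, and let $\beta$ be an $N$-block. Compare a solution $u$ at $E\in I$ with the solution at $E_0$ that has the same data at the left end of $\beta$. By variation of constants and Lemma 1, they differ on $\beta$ by at most $T^{-1}2^Ne^{K_0h_N(E_0)}\|u\|_\beta\le\frac12\|u\|_\beta$. So (5) gives
$$\mu_\beta(I\cap\Sigma_N)\le8/3.\tag{17}$$

For $E\in\Sigma_N$, split the deep levels $n\le N-2$ into maximal runs $(k,j)$. Their ranges $[k,k+2j)$ are disjoint. At the start of such a run $z_k\lesssim1$, because either $k\le2$ or $|x_{k-1}|<R$. By (11), the sum of $\log z_n$ over the run is $\lesssim2^j$. Also $|y_n|\le x_{n-1}^2+2$, and each term of $h_{N+1}$ is at most twice the preceding one. Therefore
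$$\log T\lesssim h_{N+1}\lesssim h_{N-1}\lesssim N+\sum_{\text{maximal runs}}2^j.\tag{18}$$

Let $(k,j)$ be the first of the longest maximal runs, or $(1,0)$ if there is no run, and put $m=N-2j$. There are at most $m$ other runs, so
$$1\le k\le m,\qquad2^j\gtrsim(\log T)/m.\tag{19}$$
Partition $\Sigma$ into Borel sets $F$ according to the value of $(m,k,j)$. Use Lemma 2(i) between levels $k$ and $k+2j$, and Lemma 3 below and above them. For $E\in F$ and any $N$-block $\beta$ this gives
$$\max_{q\in\beta}|u(q)|^2\lesssim\theta^m2^{-j}\|u\|_\beta^2,\qquad\sum_{q\in\beta}|u(q)|^4\lesssim\theta^m(3/8)^j\|u\|_\beta^4.\tag{20}$$
When $j<2$, Lemma 3 alone suffices.

By (4), (6), (17) and (20),
$$\mu_0(I\cap F)\lesssim\theta^m2^{-j},\qquad\mathcal N(I\cap F)\lesssim2^{-m}4^{-j}.$$
Summing under the constraints (19) gives $\mu_0(I)\lesssim1/\log T$ and $\mathcal N(I)\lesssim(\log T)^{-2}$. By (3), also $C_\omega(T)\lesssim1/\log T$.

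Next, Minkowski's integral inequality in (4), followed by (20) and (17), gives
$$\sum_{q\in\beta}\mu_q(I\cap F)^2\lesssim\theta^m(3/8)^j\mu_\beta(I\cap F)^2\lesssim\theta^m(3/8)^j\mu_\beta(I\cap F).$$
Average with (6), sum over $I\in\mathcal I_T$, and apply Lemma 2(iii):
$$\sum_I\mathbb E\,\mu_0(I\cap F)^2\lesssim\theta^m(3/8)^j\mathcal N(F)\lesssim\theta^m2^{-\gamma j}.$$
Finally (3), the triangle inequality over the sets $F$, and (19) yield
$$\big(\mathbb E\,C_\omega(T)\big)^{1/2}\lesssim\sum_{m\ge1}m\,\theta^{m/2}\Big(\frac m{\log T}\Big)^{\gamma/2}\lesssim(\log T)^{-\gamma/2}.$$

The **upper bounds in (c) and (d)** use the position of the origin relative to the clusters. Let $G_N(\omega)\le\infty$ be the least $g\ge2$ such that, for every $1\le n\le N$, neither endpoint of $\beta_n$ lies in $P_{n,g}$.

Let $E\in\Sigma_N$ and $G=G_N$. For each maximal run $(k,j)$ with $j\ge G$, apply Lemma 2(ii) to its final part $(n,G)$, where $n=k+2(j-G)$. Since $z_n\ge R^{2^{j-G}}$ and $R$ is large,
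$$\|u\|_{\beta_n}^2\le\exp(-2^{j-G})\,\|u\|_{\beta_{k+2j}}^2.$$
Multiply these bounds. The runs with $j<G$ contribute at most $N2^G$ to the sum in (18), so
$$\|u\|_{\beta_1}^2\le\exp\big(2N-c\,2^{-G}\log T\big)\|u\|_{\beta_N}^2.$$
Take a geometric mean of this bound, with a small weight, and the bound of Lemma 3. By (4) and (17), for $|I|\le1/T$,
$$\mu_{\beta_1}(I)\lesssim\sum_{N\ge1}\exp\big[-c\,(N+2^{-G_N}\log T)\big].\tag{21}$$
By (3), the right side also bounds $C_\omega(T)$.

The density of $P_{n,g}$ gives $\mathbb P(G_N>g)\le2N(3/4)^g$. Since $G_N$ increases with $N$, Borel–Cantelli along powers of two shows that almost surely $(4/3)^{G_N}\le N^{1+o(1)}$. Equivalently, $2^{G_N}\le N^{(1-\vartheta)/\vartheta+o(1)}$. Hence
$$\inf_N\big(N+2^{-G_N}\log T\big)\ge(\log T)^{\vartheta-o(1)},$$
and (21) gives the upper bound in (c).

By compactness there is an $\omega$ for which $\beta_n$ is the right half of $\beta_{n+1}$ exactly when $3$ divides $n$. If $l\equiv1\pmod3$ and $l\ge4$, then $\beta_{l-3}$ occupies the part $[\frac12,\frac58]$ of $\beta_l$. It is therefore at distance more than $2^l/3$ from $\Lambda_l$. For every $n$, one of $n+4$, $n+6$, $n+8$ is such an $l$. So $G_N\le4$ for all $N$, and (21) gives $\mu_{\beta_1}(I)\lesssim T^{-\kappa}$ for some $\kappa>0$. By (4), each $\mu_q$ is at most a $q$-dependent multiple of $\mu_{\beta_1}$. Thus $C_{S^q\omega}(T)=O(T^{-\kappa})$ along a dense orbit, which is the first statement of (d).

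For the lower bounds we must produce runs at every coupling. Unbounded trace orbits were constructed in [6, 7]. We need, in addition, many runs with prescribed starting levels and a bounded history.

A function *sweeps* an interval along a path if it stays in that interval and takes its two end values at the ends of the path. A path in the $(x,y)$ plane is a *crossing* if $|x|$ sweeps $[1,2]$ and $|y|\ge R$. An energy interval is a *crossing at level $n$* if $E\mapsto(x_n,y_n)$ is a crossing on it.

Crossings branch in the following way. Denote iterates under $f$ by primes. Along a crossing, $x'$ has constant sign and $|x'|\ge|y|-2$, while $\xi^2y'$ goes from $-1$ to $2$. Hence
$$|y''|\ge2|y|,\qquad x''\text{ passes from below }-3\text{ to above }3,\tag{22}$$
in one direction or the other. On a subpath where $x''$ sweeps $[-2,2]$ we have $|x^2-2|\le4/(R-2)$, and so $|x'|\ge R$. Thus *a crossing at level $n$ contains two crossings at level $n+2$, on which $n$ is deep, separated by a zero of $x_{n+2}$.*

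**Lemma 4.** *There are integers $k_0,r\ge1$ and compact intervals $J_0\supset J_1\supset\cdots$ such that $J_m$ is a crossing at level $k_m=k_0+mr$. On $J_m$ one has $K^{-1}\le|x_n|\le K$ and $|y_n|\le K$ for all $n\le k_m$, with $K$ independent of $m$.*

*Proof.* We first define *seeds* and show that some iterate of any seed contains a crossing.

For TM, a seed is a path on which $\rho=x^2+y^2-4$ is positive and $y$ sweeps $[0,1]$. On it $x^2>3$. So $y''=2-x^2y^2$ goes from $2$ to below $-1$, and sweeps $[0,1]$ on a subpath. There $x'^2\ge1$, and the identity $\rho'=x^2\rho$ gives $\rho''\ge3\rho$. Repeating this, we reach a seed on which $x^2\ge R+2$. Then $|y'|\ge R$, and $|x'|=|x|y$ sweeps $[1,2]$ on a subpath.

For PD, a seed is a path with $x\ge0$ and $x>y$ that starts at $x=0$ and ends where $xy\ge1$. Index its iterates from $0$. Say that a subpath has property $(*_n)$ if $x_n,x_{n+1}\le-1$ on it, with $x_n=-1$ at one end and $x_{n+1}=-1$ at the other. We use the recursion $x_{n+2}=x_{n+1}(x_n^2-2)-2$.

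At the first point of the seed where $x_1=-1$ we have $x_0>1$, so $x_2=-x_0^2<-1$. Wherever $x_0=0$ we have $x_2=2$. Going back from the former point until $x_2=-1$ gives a subpath with $(*_1)$. On it $|x_1-y_1|=x_0(x_0-y_0)\ge\eta$ for some $\eta>0$.

Given $(*_n)$, we have $x_{n+2}=-x_n^2\le-1$ at one end and $x_{n+2}=-x_{n+1}-2\ge-1$ at the other. So a smaller subpath has $(*_{n+1})$. Put $\Delta_i=|x_i-y_i|$. On the $n$th of these nested subpaths, for $1\le i\le n$,
$$\Delta_{i+1}=|x_i|\Delta_i\ge\eta,\qquad\Delta_{i+1}=|x_{i+1}|+x_i^2-2.$$
It follows that $|x_ix_{i+1}|^2\ge1+\eta/2$, so the minimum of $\Delta_n$ tends to infinity. At the end where $x_{n+1}=-1$ we have $y_n=1/x_n$, so $|x_n|\ge\Delta_n$. For large $n$, therefore, $|x_n|$ sweeps $[1,2]$ on a subpath, and there $|y_n|\ge\Delta_n-2\ge R$.

The initial curves contain seeds. For PD take $(E,E-\lambda)$ with $0\le E\le\lambda+1$. For TM, $\rho=\lambda^2$ at level $1$, and $y_1$ sweeps $[0,1]$ on a subinterval of $[\lambda,\lambda+2]$. This gives $J_0$ and $k_0$.

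Now consider the segment $[-1.8,-1]\times\{-2\}$ for PD, and $[1,\sqrt2]\times\{2\}$ for TM. Their images under $f$ are $(-2t-2,\,t^2-2)$ and $(2t,\,2-t^2)$, which are seeds. By (22), there are a subsegment $\Gamma$ and an integer $r_1$ such that along $f^{r_1}(\Gamma)$ we have $|y|\ge2R$, and $x$ passes from below $-3$ to above $3$. Take any path on which $x$ sweeps the same interval as on $\Gamma$ and $y$ is sufficiently close to $-2\xi^2$. By uniform continuity, its image under $f^{r_1}$ contains a crossing.

Starting from $J_m$, branch $t$ times. This gives a subinterval on which, at level $k_m+2t$, $x$ sweeps $[-2,2]$ and $|y|\ge2^tR$. On a smaller interval $x'$ sweeps the interval of $\Gamma$, and there $|y'+2\xi^2|=x^2\le16/(2^tR)^2$. For a fixed large $t$ this yields $J_{m+1}$, with $r=2t+1+r_1$.

Every cycle passes through a fixed bounded neighbourhood of $\Gamma$, which gives the upper bounds. If some $|x_n|$ were very small, continuity would keep $|y|\le3$ during the next $\max(r,k_0)$ steps. This would contradict the arrival of the next crossing. ∎

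Call $E\in J_m$ an *$(m,s)$-resonance* if $(k_m,s)$ is a run and $y_{k_m+2s-1}=0$. Each of the $2^{s'}$ crossings obtained from $J_m$ by branching $s'<s$ times contains such an energy. To find it, go on branching up to level $n=k_m+2s-2$ and take a point with $x_n^2=2$. At a resonance, Lemma 4 and (11) give
$$h_{k_m+2t+1}\lesssim k_m+2^t\qquad(0\le t<s).\tag{23}$$

**Lemma 5.** *There is $K_1$ with the following property. Let $E$ be an $(m,s)$-resonance and $0\le t\le s-2$. Put $k=k_m+2t$, $j=s-t$, $l=k+2j$ and $I=[E-1/T,E+1/T]$. Assume that*
$$R^{2^{s-2}}\ge T\,2^je^{K_1h_k}.\tag{24}$$
*Then for each $o\in\{1,\dots,2^k\}$ there is $\nu\in\{-2,-1,0,1\}$, independent of $\omega$, such that*
$$\mu_q(I)\ge e^{-K_1h_k}\,2^{-j-|d|}\qquad\text{at}\qquad q=p_0+\sum_{i=1}^{j-1}d_i2^{k+2i}+\nu2^k+o,$$
*for all $p_0\in\Lambda_l\setminus\Lambda_{l+1}$ and $d\in\{0,\pm1\}^{j-1}$. Here $|d|=\sum|d_i|$.*

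*Proof.* Take the solution with $w(p_0)=1$ and $w(p_0-2^{l-1})=0$. The point $p_0$ has type $b$ at level $l-1$, and $y_{l-1}=0$, so $w(p_0+2^{l-1})=0$ as well. Let $\psi$ be $u$ restricted to $(p_0-2^{l-1},p_0+2^{l-1}]$ and extended by zero. As in (13), $\|\psi\|\lesssim L2^{j/2}$.

Interpolating towards the two ends gives
$$\big|w\big(p_0\pm(2^{l-1}-2^k)\big)\big|=\prod_{n=k}^{l-2}|x_n|^{-1}\le z_{l-4}^{-1}\le R^{-2^{s-2}}.$$
Hence $\|(H_\omega-E)\psi\|\lesssim LR^{-2^{s-2}}$. Moreover $L\le e^{Kh_k}$. Indeed, by Lemma 4 each interpolation step below level $k$ costs a bounded factor. For TM, solving (10) also costs a bounded factor, since $Q$ is bounded and $|x_1|\ge K^{-1}$.

We now bound $\psi$ from below. Mark $p_0$ at level $l$. Whenever $p$ is marked at level $n+2$, mark $p$ and $p\pm2^n$ at level $n$. We claim that (12) holds with error $O(|w(p)|/z_n)$ for every $p$ marked at level $n+2$.

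For $n=l-2$ there is no error. If the claim holds for $n$, then $|w(p\pm2^n)|\le2|w(p)|$ for every $p$ marked at level $n$, and this gives the claim for $n-2$. Since $\sum1/z_n\le2/R$, we conclude that $|w(p)|\asymp2^{-|d|/2}$ at $p=p_0+\sum_{i=1}^{j-1}d_i2^{k+2i}$. On the four $k$-blocks around this point, the endpoint values of $w/w(p)$ are the vectors (14) up to $O(1/R)$.

Consider row $o$ of $L_a$ and row $o$ of $L_b$. Each has norm $\gtrsim e^{-K_0h_k}$: test it on the solution with $U=(0,1)^{\mathsf T}$ at the corresponding site, and use Lemma 1. By the determinant bound after (14), each row is smaller in modulus than a tenth of its norm on at most one of the four vectors. So one of the four positions $\nu$ is good for both rows. There $|\psi(q)|\gtrsim e^{-K_0h_k}2^{-|d|/2}$.

The spectral theorem gives
$$|\psi(q)|\le\mu_q(I)^{1/2}\|\psi\|+T\|(H_\omega-E)\psi\|.$$
For large $K_1$, (24) makes the last term at most half of the left side. The lemma follows. ∎

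We turn to the **lower bounds in (a) and (b)**. Let $s=s'+s_0$ with $s_0\ge2$. Choose a $(0,s)$-resonance in each of the $2^{s'}$ crossings obtained from $J_0$ by branching $s'$ times.

Any two of these energies $E,E'$ are separated by a zero $E''$ of some $x_n$, where $n\le k_0+2s'$ and $n$ is deep at $E$. Thus $y_{n+1}=\operatorname{tr}B_{n+1}$ has modulus $2$ at $E''$ and at most $1$ at $E$. Put $M=e^{K_0h_{n+1}(E)}$. Expanding the product of one-step matrices around $E$ gives
$$\|B_{n+1}(E'')-B_{n+1}(E)\|\le M\big[(1+M|E''-E|)^{2^{n+1}}-1\big].$$
By (23), it follows that $|E-E'|\ge\exp(-K2^{s'})$, with $K$ independent of $s_0$.

Take the largest $s'$ for which this bound exceeds $2/T$. Then $2^{s'}\asymp\log T$, and the intervals $I$ of Lemma 5 are disjoint. Fix $s_0$ so large that (24) holds with $m=t=0$. We now have $\asymp2^s$ disjoint intervals, with $2^s\asymp\log T$. Take $o=1$, and let $p_0$ be the midpoint of $\beta_{l+1}$, a block of length $\asymp4^s$.

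For $d=0$, one value of $\nu$ serves at least a quarter of the intervals. At the corresponding site $\mu_q(I)\gtrsim2^{-s}$ for each of them, so $C_{S^q\omega}(T)\gtrsim2^{-s}$ by (3). For a single interval, the identity $\sum_d2^{-|d|}=2^{s-1}$ and (6) give $\mathcal N(I)\gtrsim4^{-s}$. Passing to the heavier half of an interval completes the proof of (b).

Finally $\sum_d4^{-|d|}=(3/2)^{s-1}$, so (3) and (6) give
$$\mathbb E\,C_\omega(T)\gtrsim4^{-s}\cdot2^s\cdot4^{-s}(3/2)^s=(3/16)^s\asymp(\log T)^{-\gamma}.$$
This completes the proof of (a).

For the **lower bound in (c)**, let $s$ be large, $t=\lceil\vartheta s\rceil$ and $j=s-t$. The definition of $\vartheta$ gives $(3/4)^j\ge2^{-\vartheta s}$. For each $m$ fix an $(m,s)$-resonance. Let $\mathcal E_m$ be the event that the origin is one of the sites $q$ of Lemma 5; the choice of $\nu$ there does not depend on $T$.

This event depends only on $\Lambda_{k_m+2s+1}$. Condition on $\Lambda_k$, where $k=k_m+2t$; this fixes $o$ and hence $\nu$. The set $\Lambda_l\setminus\Lambda_{l+1}$ is then uniformly distributed among $2^{2j+1}$ residue classes, of which $3^{j-1}$ are favourable. So the conditional probability of $\mathcal E_m$ is at least $2^{-\vartheta s}/6$.

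Make $\lceil s^22^{\vartheta s}\rceil$ trials, with $m=3s,6s,9s,\dots$. The lattice on which we condition in each trial determines the outcomes of all earlier trials. Hence they all fail with probability at most $e^{-s^2/6}$. By Borel–Cantelli, almost surely some trial succeeds for every large $s$. For that trial $h_k\lesssim s^32^{\vartheta s}$, by (23).

Given a large $T$, choose $s$ with $2^{s-1}<\log T\le2^s$. Since $R$ is large, $R^{2^{s-2}}\ge T^2$, and (24) holds. Lemma 5 and (3) give
$$C_\omega(T)\ge\exp(-Ks^32^{\vartheta s})=\exp\big[-(\log T)^{\vartheta+o(1)}\big],$$
which completes the proof of (c).

It remains to prove the **generic statement in (d)**. Since $C_\omega(T)$ is continuous in $\omega$, for each integer $n\ge1$ the sets
$$\{\omega:\ C_\omega(T)>T^{-1/n}\text{ for some }T>n\},\qquad\{\omega:\ C_\omega(T)<T^{-\kappa/2}\text{ for some }T>n\}$$
are open. The first is dense by (c), since $\mathbb P$ has full support. The second is dense by the first statement of (d). On the intersection of all these sets, $D_2^-=0$ and $D_2^+\ge\kappa/2$. The Theorem is proved. ∎

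In conclusion, the return probability of the PD and TM chains follows no power law, either on average or for a typical potential. The positive effective exponents found in [1] are therefore not asymptotic exponents in either sense. The suspicion expressed there, that $D_2$ does not exist, is correct for a residual set of potentials and false for almost every one. The exponents $\gamma$ and $\vartheta$ that replace $D_2$ do not depend on $\lambda$. They are also the same for the two sequences, although one has pure point diffraction and the other has a singular continuous component. We have not estimated the time at which the asymptotic regime begins, and we have not treated the Rudin–Shapiro and paperfolding potentials.

### References

1. C. R. de Oliveira and G. Q. Pellegrino, *Quantum return probability for substitution potentials*, arXiv:cond-mat/9905256.
2. R. Ketzmerick, G. Petschel and T. Geisel, Phys. Rev. Lett. **69** (1992) 695.
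3. M. Holschneider, Commun. Math. Phys. **160** (1994) 457; J.-M. Barbaroux, J.-M. Combes and R. Montcho, J. Math. Anal. Appl. **213** (1997) 698.
4. D. Damanik, R. Killip and D. Lenz, Commun. Math. Phys. **212** (2000) 191.
5. D. Damanik and M. Landrigan, *Log-dimensional spectral properties of one-dimensional quasicrystals*, arXiv:math-ph/0201009.
6. Q. Liu, Y. Qu and X. Yao, J. Stat. Phys. **166** (2017) 1509; arXiv:1512.08011.
7. Q. Liu, Y. Qu and X. Yao, *The spectrum of period-doubling Hamiltonian*, arXiv:2108.13257.
8. Q. Liu and Y. Lv, *The Hausdorff dimension of the spectrum of the Thue–Morse Hamiltonian*, arXiv:2609.12782.
9. M. Queffélec, *Substitution Dynamical Systems – Spectral Analysis*, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.
10. W. Craig and B. Simon, Duke Math. J. **50** (1983) 551.
11. Q. Niu and F. Nori, Phys. Rev. Lett. **57** (1986) 2057.
12. A. Chakrabarti, S. N. Karmakar and R. K. Moitra, Phys. Rev. B **50** (1994) 13276; arXiv:cond-mat/9407038.
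13. F. Axel and J. Peyrière, J. Stat. Phys. **57** (1989) 1013.
14. J. Bellissard, A. Bovier and J.-M. Ghez, Commun. Math. Phys. **135** (1991) 379.
15. B. Iochum and D. Testard, J. Stat. Phys. **65** (1991) 715.
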